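\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{bm,dsfont}
\usepackage[left=2cm,right=2cm,top=3cm,bottom=3cm]{geometry}
\usepackage{mdframed}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\vr}{\varrho}
\newcommand{\vre}{\vr_\ep}
\newcommand{\vrf}{\vr_{\ep,f}}
\newcommand{\vu}{\bm{u}}
\newcommand{\vue}{\vu_\ep}
\newcommand{\vme}{\bm{m}_\ep}
\newcommand{\vv}{\bm{v}}
\newcommand{\vw}{\bm{w}}
\newcommand{\vk}{\bm{k}}
\newcommand{\vq}{\bm{q}}
\newcommand{\vh}{\bm{h}_\ep}
\newcommand{\vY}{\bm{Y}_\ep}
\newcommand{\vW}{\bm{W}}
\newcommand{\bfphi}{\bm{\varphi}}
\newcommand{\De}{\mathcal{D}_\ep}
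\newcommand{\Ov}[1]{\overline{#1}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\dx}{\,{\rm d}x}
\newcommand{\dy}{\,{\rm d}y}
\newcommand{\dt}{\,{\rm d}t}
\newcommand{\intR}{\int_{\R^3}}
\newcommand{\intQ}{\int_0^T\!\!\int_{\R^3}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Curl}{curl}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}

\title{On the small rigid body limit in a viscous compressible fluid:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A rigid ball of radius $\ep$ moves freely in a viscous gas that fills $\R^3$ and obeys the
pressure law $p(\vr)=a\vr^\gamma$, $\gamma>\frac32$. Feireisl, Roy and Zarnescu proved that
the flow converges, as $\ep\to0$, to a weak solution of the compressible Navier--Stokes system.
We give a short proof of their theorem, which also removes their lower bound on the density
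of the ball. It rests on two explicit test functions, and uses neither a Bogovskii operator,
nor singular integrals, nor the div--curl lemma.
\end{abstract}

\section{Introduction}

A grain of dust carried by a fluid should leave the flow essentially unchanged. For
incompressible fluids this has been confirmed by Lacave and Takahashi \cite{LT}, He and
Iftimie \cite{HI}, He and Su \cite{HS}, and Feireisl, Roy and Zarnescu \cite{FRZ2}, among
others. In a compressible fluid the obstacle is the pressure: the energy bounds it only in
$L^1$, so it might concentrate around the body.

Bravin and Ne\v casov\'a \cite{BN} treated the law $p(\vr)=a\vr^\gamma$ with $\gamma\geq6$.
The range $\gamma>\frac32$ was reached by Feireisl, Roy and Zarnescu \cite{FRZ}, and we know
of no other proof that covers it. They build a divergence preserving restriction operator from
Bogovskii operators on shrinking annuli, estimate it in positive and negative norms, and apply it
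to $\nabla\Delta^{-1}b(\vr)$ to gain integrability of the pressure. The pressure is then identified
by a second test of this type, through the compensated compactness method of
Lions \cite{Li} and Feireisl \cite{F01,F04}.

We replace this machinery by two explicit test functions.
\begin{itemize}
\item The first is the flow $y/|y|^3$ out of a point source at the centre of the ball, cut off near
the ball. Its divergence has a sign there, and this shows that the pressure in the cut-off
layer is small. Hence the divergence of test functions need not be preserved.
\item The second is $(y\,\omega_\delta)*b(\vr)$, where $\omega_\delta$ is a radial mollifier and
$b$ is bounded. It is Lipschitz and irrotational, and its material derivative is $O(\delta^\theta)$
for some $\theta>0$. The single resulting inequality gives both the equi-integrability of the
pressure and the effective viscous flux identity.
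\end{itemize}

Several ingredients are borrowed. Test functions that are constant near the body, and the
cut-off $E_\ep$ that produces them, come from \cite{FRZ}. Bounding the velocity of the body by
the dissipation is an idea of \cite{FRZ2}. Radial test functions were used for local pressure
estimates in steady flows by Frehse, Goj and Steinhauer \cite{FGS} and by Plotnikov and
Soko\l owski \cite{PS}. Our material derivative is a commutator of DiPerna--Lions type
\cite{DL}, and estimating the effective flux scale by scale is in the spirit of Bresch and Jabin
\cite{BJ}. Finally, the passage from the flux identity to strong convergence of the density is
the argument of \cite{Li,F01}. It is quoted in \cite{FRZ}; we write it out, in a covariance form
close to that of Liu and Zhang \cite{LZ}. Apart from textbook functional analysis, we quote only
the basic properties of Young measures and the DiPerna--Lions renormalization lemma.

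Section \ref{P} contains the setting and the theorem, and Section \ref{U} the energy bounds.
The two test functions appear in Sections \ref{T} and \ref{pe}. The limit is identified in
Section \ref{c}.

\section{Setting, weak solutions, main result}\label{P}

The density $\vr$ and the velocity $\vu$ of the gas vanish at infinity and solve the

\begin{mdframed}
{\bf Navier--Stokes system}
\begin{gather}
\partial_t\vr+\Div(\vr\vu)=0,\qquad
\partial_t(\vr\vu)+\Div(\vr\vu\otimes\vu)+\nabla p(\vr)=\Div\mathbb S(\nabla\vu),\label{NS}\\
\mathbb S(\nabla\vu)=\mu\Big(\nabla\vu+\nabla^t\vu-\frac23\Div\vu\,\mathbb I\Big)
+\eta\Div\vu\,\mathbb I,\qquad \mu>0,\ \eta\geq0.\nonumber
\end{gather}
\end{mdframed}

\noindent
At time $t$ the body is the closed ball $B_{\ep,t}$ with radius $\ep\leq1$ and centre $\vh(t)$,
where $\vh$ is absolutely continuous. Its density is a constant $\vr_{\ep,B}>0$ and its velocity is
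\[
\vu_{\ep,B}=\vY(t)+\mathbb Q_\ep(t)(x-\vh(t)),\qquad \vY=\vh',\qquad
\mathbb Q_\ep^t=-\mathbb Q_\ep .
\]
We put $P(\vr)=\vr\int_1^\vr p(s)s^{-2}\,{\rm d}s$ and
$D^{1,2}=\{\vv\in L^6(\R^3):\nabla\vv\in L^2(\R^3)\}$. A function $b\in C^1[0,\infty)$ is called
\emph{admissible} if $b'$ has compact support. We say that $\partial_tf+\Div(f\vu)=g$ holds
\emph{with initial value} $f_0$ if
\[
\intQ\big[f\partial_t\varphi+f\vu\cdot\nabla\varphi+g\varphi\big]\dx\dt=-\intR f_0\,\varphi(0)\dx
\quad\mbox{for all }\varphi\in C^1_c([0,T)\times\R^3).
\]

\subsection{Weak solutions}

We use the notion of solution of \cite{F03,FRZ}.

\begin{mdframed}
\begin{Definition}[{\bf Weak solution}]\label{D}
A pair $(\vre,\vue)$ is a weak solution of the fluid--body problem with data
$(\vr_{0,\ep},\vq_{0,\ep})$ if it has the following properties.
\begin{itemize}
\item {\bf Compatibility.} $0\leq\vre\in L^\infty(0,T;L^1\cap L^\gamma)$,
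$\vue\in L^2(0,T;D^{1,2})$, the total mass equals $\intR\vr_{0,\ep}\dx$ at all times, and
$(\vre,\vue)=(\vr_{\ep,B},\vu_{\ep,B})$ in $B_{\ep,t}$.
\item {\bf Continuity equation.} For $b(z)=z$ and for all admissible $b$,
\begin{equation}\label{ren}
\partial_tb(\vre)+\Div(b(\vre)\vue)=\big(b(\vre)-\vre b'(\vre)\big)\Div\vue
\end{equation}
with initial value $b(\vr_{0,\ep})$.
\item {\bf Momentum equation.} If $\bfphi\in C^1_c([0,T)\times\R^3;\R^3)$ and
$\nabla\bfphi+\nabla^t\bfphi=0$ near $B_{\ep,t}$ for every $t$, then
\begin{multline}\label{mom}
\intQ\big[\vre\vue\cdot\partial_t\bfphi+\vre\vue\otimes\vue:\nabla\bfphi+p(\vre)\Div\bfphi
-\mathbb S(\nabla\vue):\nabla\bfphi\big]\dx\dt\\
=-\intR\vq_{0,\ep}\cdot\bfphi(0)\dx .
\end{multline}
\item {\bf Energy inequality.} For a.a.\ $\tau\in(0,T)$,
\begin{multline}\label{en}
\intR\frac12\vre|\vue|^2(\tau)\dx+\int_{\R^3\setminus B_{\ep,\tau}}P(\vre(\tau))\dx
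+\int_0^\tau\!\!\intR\mathbb S(\nabla\vue):\nabla\vue\dx\dt\\
\leq\mathcal E_{0,\ep}:=\intR\frac{|\vq_{0,\ep}|^2}{2\vr_{0,\ep}}\dx
+\int_{\R^3\setminus B_{\ep,0}}P(\vr_{0,\ep})\dx .
\end{multline}
\end{itemize}
Weak solutions of \eqref{NS} are defined in the same way, with the body replaced by the empty set.
\end{Definition}
\end{mdframed}

\subsection{Main result}

Let $\vrf=\vre\mathds 1_{\R^3\setminus B_{\ep,t}}$ be the density of the gas. The notation
$A\lesssim B$ stands for $A\leq CB$ with $C$ independent of $\ep$, and $\|\cdot\|_s$ is the
norm of $L^s(\R^3)$.

\begin{mdframed}
\begin{Theorem}[{\bf Vanishing body limit}]\label{main}
Let $p(\vr)=a\vr^\gamma$ with $a>0$, $\gamma>\frac32$, and let
\begin{equation}\label{hB}
\vr_{\ep,B}\lesssim\ep^{-\beta}\quad\mbox{for some }\beta<2 .
\end{equation}
Let $(\vre,\vue)$ be weak solutions whose data satisfy $\vr_{0,\ep}>0$ and, as $\ep\to0$,
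\begin{equation}\label{h0}
(\vr_{0,\ep},\vq_{0,\ep})\to(\vr_0,\vq_0)\mbox{ weakly in }L^1(\R^3),\qquad
\mathcal E_{0,\ep}\to\intR\Big[\frac{|\vq_0|^2}{2\vr_0}+P(\vr_0)\Big]\dx<\infty .
\end{equation}
Then, along a subsequence,
\begin{align*}
\vrf&\to\vr\quad\mbox{in }C_{\rm weak}([0,T];L^\gamma(\R^3))\mbox{ and in }
L^1_{\rm loc}([0,T]\times\R^3),\\
\vue&\to\vu\quad\mbox{weakly in }L^2(0,T;D^{1,2}),
\end{align*}
and $(\vr,\vu)$ is a weak solution of \eqref{NS} with data $(\vr_0,\vq_0)$.
\end{Theorem}
\end{mdframed}

\begin{Remark}
The main theorem of \cite{FRZ} has the same conclusion. Besides \eqref{hB} and \eqref{h0}, it requires
$\vr_{\ep,B}\gtrsim\max\{1,\ep^{-\underline\beta}\}$ for some $\underline\beta>2(3-\gamma)/\gamma$.
Here the density of the body may be bounded, or tend to zero, for every $\gamma>\frac32$.
\end{Remark}

\section{Energy bounds, weak limits}\label{U}

\subsection{Energy bounds}

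Fix $\Gamma\in(\frac32,2)$ with $\Gamma\leq\gamma$ and $\beta\Gamma<3$. By \eqref{hB},
\begin{equation}\label{body}
\vre-\vrf\to0\quad\mbox{in }L^\infty(0,T;L^1\cap L^\Gamma).
\end{equation}
Define $\theta\in(0,\frac12)$, $r\in(3,6)$ and the conjugate exponent $r'$ by
\[
\theta=2-\frac3\Gamma,\qquad\frac1r=\frac16+\frac\theta3,\qquad\frac1{r'}=\frac16+\frac1\Gamma .
\]
Put $\nu=\frac43\mu+\eta$. Integration by parts gives, for $\vu,\bfphi\in D^{1,2}$,
\begin{equation}\label{visc}
\intR\mathbb S(\nabla\vu):\nabla\bfphi\dx
=\intR\big[\nu\Div\vu\Div\bfphi+\mu\Curl\vu\cdot\Curl\bfphi\big]\dx ,
\end{equation}
so the dissipation controls $\|\nabla\vu\|_2^2=\|\Div\vu\|_2^2+\|\Curl\vu\|_2^2$.
Write $\vme=\vre\vue$ and $U_\ep(t)=1+\|\nabla\vue(t)\|_2$. Since
$P(\vr)=\frac a{\gamma-1}(\vr^\gamma-\vr)$ and the total mass is bounded, \eqref{en},
\eqref{body} and H\"older's inequality yield, for a.a.\ $t$,
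\begin{equation}\label{b1}
\|\vrf\|_\gamma+\|\vre\|_{L^1\cap L^\Gamma}+\|\vme\|_{L^1\cap L^{2\Gamma/(\Gamma+1)}}\lesssim1,
\qquad\int_0^TU_\ep^2\dt\lesssim1 .
\end{equation}
Sobolev's inequality then gives
\begin{equation}\label{b2}
\|\vue\|_6+\|\vme\|_{r'}\lesssim U_\ep,\qquad|\vY|\lesssim\ep^{-1/2}U_\ep,\qquad
\|\vue-\vue(\cdot-y)\|_r\lesssim|y|^\theta U_\ep .
\end{equation}
The second bound holds because $\vY$ is the mean of $\vue$ over $B_{\ep,t}$. The third is
interpolation between $L^2$ and $L^6$, as $\frac1r=\frac\theta2+\frac{1-\theta}6$.

\subsection{Limit in the continuity equation}

By \eqref{h0}, the functions $\vr_{0,\ep}\mathds 1_{\R^3\setminus B_{\ep,0}}$ tend to $\vr_0$ weakly
in $L^1$, so the part of $\mathcal E_{0,\ep}$ that is linear in the density converges. The kinetic part
and the part containing $\vr^\gamma$ are weakly lower semicontinuous and their sum converges, so each
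of them converges. By uniform convexity,
$\vr_{0,\ep}\mathds 1_{\R^3\setminus B_{\ep,0}}\to\vr_0$ strongly in $L^\gamma$. In particular
$b(\vr_{0,\ep})\to b(\vr_0)$ in $L^1_{\rm loc}$ for admissible $b$.

By \eqref{ren}, the function $t\mapsto\intR b(\vre)\phi\dx$ is bounded in $W^{1,2}(0,T)$ for every
$\phi\in C^\infty_c(\R^3)$; this includes $b(z)=z$. In view of \eqref{body} and \eqref{b1}, we may pass
to a subsequence such that
\[
\vrf\to\vr\ \mbox{ in }C_{\rm weak}([0,T];L^\gamma),\qquad
\vue\to\vu\ \mbox{ weakly in }L^2(0,T;D^{1,2}).
\]
We may also assume that $(\vre,\Div\vue)$ generates a Young measure
\cite[Chapter 6]{Pe}. This is a family of probability measures $\mathcal V_{t,x}$ in the variables
$(z,d)\in[0,\infty)\times\R$ with the following properties, where $f$ is continuous and
$\Ov f=\int f(z,d)\,{\rm d}\mathcal V_{t,x}$.
\begin{itemize}
\item $f(\vre,\Div\vue)\to\Ov f$ weakly in $L^1$ on every bounded set where this sequence is
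equi-integrable. In particular $\Ov z=\vr$ and $\Ov d=\Div\vu$.
\item If $f\geq0$, then $\int\Ov f\leq\liminf\int f(\vre,\Div\vue)$. In particular $\vr$ and
$\Ov{d^2}$ belong to $L^1((0,T)\times\R^3)$.
\item If $z=\vr(t,x)$ holds $\mathcal V_{t,x}$-almost surely for a.a.\ $(t,x)$, then
$\vre\to\vr$ locally in measure.
\end{itemize}
We write $\Cov(f,g)=\Ov{fg}-\Ov f\,\Ov g$ and $\Var f=\Cov(f,f)$. Products with the velocity are
handled by a standard observation.

\begin{Lemma}\label{prod}
Let $\frac65<s<\infty$ and $f_\ep\to f$ weakly-$*$ in $L^\infty(0,T;L^s(B))$ for every ball $B$.
Suppose that $t\mapsto\intR f_\ep\phi\dx$ is precompact in $L^1(0,T)$ for each $\phi\in C_c^\infty(\R^3)$.
Then $f_\ep\vue\to f\vu$ when tested against functions in $C^\infty_c([0,T]\times\R^3)$.
\end{Lemma}

\begin{proof}
Using countably many $\phi$, we extract from any subsequence another one with $f_\ep(t)\to f(t)$
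weakly in $L^s(B)$ for a.a.\ $t$. The embedding $L^s(B)\subset W^{-1,2}(B)$ is compact, so
$f_\ep\to f$ in $L^2(0,T;W^{-1,2}(B))$ by dominated convergence. It remains to note that
$\varphi\vue\to\varphi\vu$ weakly in $L^2(0,T;W^{1,2}_0(B))$ if the test function $\varphi$ is supported
in $[0,T]\times B$.
\end{proof}

Consequently $\vme\to\vr\vu$ weakly-$*$ in $L^\infty(0,T;L^{2\Gamma/(\Gamma+1)})$, we have
$\vr\vu\in L^\infty(0,T;L^1)$, and
\begin{equation}\label{limren}
\partial_t\vr+\Div(\vr\vu)=0,\qquad\partial_t\Ov b+\Div(\Ov b\,\vu)=\Ov{(b-zb')d}
\end{equation}
for admissible $b=b(z)$, with initial values $\vr_0$ and $b(\vr_0)$.

\section{Cutting off the body}\label{T}

Introduce the material derivative and the effective viscous flux,
\[
\De=\partial_t+\vue\cdot\nabla,\qquad F_\ep=p(\vrf)-\nu\Div\vue .
\]
Call a vector field $\bfphi$ \emph{regular} if it is continuous, has compact support in
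$[0,T)\times\R^3$, and satisfies $\nabla\bfphi\in L^\infty$, $\partial_t\bfphi\in L^2(0,T;L^r)$. If $\bfphi$ is
regular and $\bfphi(t,\cdot)$ is constant on $\{|x-\vh(t)|\leq\frac32\ep\}$ for every $t$, then
\begin{equation}\label{mom2}
\intQ\big[\vme\cdot\De\bfphi+F_\ep\Div\bfphi-\mu\Curl\vue\cdot\Curl\bfphi\big]\dx\dt
=-\intR\vq_{0,\ep}\cdot\bfphi(0)\dx .
\end{equation}
Indeed, extend $\bfphi$ by $\bfphi(0)$ to $t<0$ and mollify in $(t,x)$. As $\vh$ is uniformly
continuous, fine mollifications are spatially constant near $B_{\ep,t}$ and may be used in \eqref{mom}.
Their gradients converge boundedly a.e.\ and their time derivatives converge in $L^2(0,T;L^r)$, so
\eqref{mom2} follows from \eqref{visc} and \eqref{b2}.

Fix a radial, radially non-increasing $\chi\in C_c^\infty(\R^3)$ with $\chi(y)=1$ for $|y|\leq\frac32$ and
$\chi(y)=0$ for $|y|\geq2$, and set
\[
\chi_\ep(t,x)=\chi\Big(\frac{x-\vh(t)}\ep\Big),\qquad\mbox{so that}\qquad
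\De\chi_\ep=(\vue-\vY)\cdot\nabla\chi_\ep .
\]

\subsection{The first test function}

\begin{Lemma}[{\bf The cut-off layer}]\label{layer}
We have
\[
\intQ|\nabla\chi_\ep|\,\big(|\vme||\vue-\vY|+|F_\ep|+|\Curl\vue|\big)\dx\dt\lesssim\ep^{\theta-1}.
\]
\end{Lemma}

\begin{proof}
Write $y=x-\vh(t)$ and $\sigma_\ep=\min\{1,\ep^3|y|^{-3}\}$. Then $\|\sigma_\ep\|_s\lesssim\ep^{3/s}$ for
$s>1$. By \eqref{b2} and the relation $\frac3r=\frac12+\theta$,
\begin{equation}\label{env}
\intR\sigma_\ep\big(|\vme||\vue-\vY|+|\nabla\vue|\big)\dx
\lesssim U_\ep^2\big(\|\sigma_\ep\|_{3/\theta}+\ep^{-1/2}\|\sigma_\ep\|_r+\|\sigma_\ep\|_2\big)
\lesssim\ep^\theta U_\ep^2 .
\end{equation}
Since $\ep|\nabla\chi_\ep|\lesssim\sigma_\ep$, this settles every term except the pressure. For the
pressure, take
\[
\vW=\ep^3\big(\chi(y)-\chi(y/\ep)\big)\frac y{|y|^3}.
\]
This field vanishes for $|y|\leq\frac32\ep$ and for $|y|\geq2$, and
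\[
|\vW|\lesssim\ep,\qquad|\nabla\vW|\lesssim\sigma_\ep,\qquad\Curl\vW=0,\qquad
\De\vW=(\vue-\vY)\cdot\nabla\vW .
\]
Because $y/|y|^3$ is solenoidal and $\chi$ is radially non-increasing,
\[
\Div\vW=\frac{\ep^3}{|y|^2}\big(|\nabla\chi_\ep|-|\nabla\chi(y)|\big)
\geq\frac\ep4|\nabla\chi_\ep|-C\ep^3 .
\]
Use $\bfphi=\psi(t)\vW$ in \eqref{mom2}, where $\psi\in C^1_c[0,T)$ is non-increasing and
$\psi(0)=1$. The initial term and the term with $\psi'$ are $O(\ep)$, since $\vq_{0,\ep}$ and $\vme(t)$
are bounded in $L^1$ and $\int|\psi'|=1$. The other terms without the pressure are $O(\ep^\theta)$ by
\eqref{env}. Hence
\[
\frac\ep4\intQ\psi\,p(\vrf)|\nabla\chi_\ep|\dx\dt\lesssim\ep^\theta+\ep^3\intQ p(\vrf)\dx\dt
\lesssim\ep^\theta ,
\]
and we let $\psi\nearrow1$.
\end{proof}

\subsection{Momentum balance for arbitrary test functions}

Let $\av\vv(t)$ be the mean of $\vv(t,\cdot)$ over $B_{\ep,t}$, and put
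$E_\ep\vv=(1-\chi_\ep)\vv+\chi_\ep\av\vv$. By Jensen's inequality,
\begin{equation}\label{E}
\|E_\ep\vv-\vv\|_r\lesssim\|\vv\|_{L^r(\{|x-\vh|\leq2\ep\})},\qquad\|E_\ep\vv\|_r\lesssim\|\vv\|_r .
\end{equation}

\begin{Proposition}\label{bal}
For every regular $\vv$, the quantity
\begin{multline*}
M_\ep[\vv]=\intQ\Big[\vme\cdot E_\ep(\De\vv)
+(1-\chi_\ep)\big(F_\ep\Div\vv-\mu\Curl\vue\cdot\Curl\vv\big)\Big]\dx\dt\\
+\intR\vq_{0,\ep}\cdot E_\ep\vv(0)\dx
\end{multline*}
satisfies $\ |M_\ep[\vv]|\lesssim\ep^\theta\min\{\|\nabla\vv\|_{L^\infty},\,\ep^{-1}\|\vv\|_{L^\infty}\}$.
\end{Proposition}

\begin{proof}
The field $\mathbb Q_\ep(x-\vh)$ is solenoidal and tangent to $\partial B_{\ep,t}$. Therefore
$\frac{\rm d}{{\rm d}t}\av\vv=\av{\partial_t\vv+\vY\cdot\nabla\vv}=\av{\De\vv}$, and
\begin{align*}
\De(E_\ep\vv)&=E_\ep(\De\vv)-(\vv-\av\vv)\,(\vue-\vY)\cdot\nabla\chi_\ep,\\
\nabla(E_\ep\vv)&=(1-\chi_\ep)\nabla\vv-(\vv-\av\vv)\otimes\nabla\chi_\ep .
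\end{align*}
As $\vY\in L^2(0,T)$, the field $E_\ep\vv$ is regular and may be used in \eqref{mom2}. This shows that
$|M_\ep[\vv]|$ is bounded by a constant times the integral in Lemma \ref{layer} times the supremum of
$|\vv-\av\vv|$ on the support of $\chi_\ep$. That supremum is
$\lesssim\min\{\ep\|\nabla\vv\|_{L^\infty},\|\vv\|_{L^\infty}\}$.
\end{proof}

\section{The pressure}\label{pe}

Let $\omega\in C^\infty_c(\{|y|<1\})$ be radial and non-negative with integral one, and let
$\omega_\delta=\delta^{-3}\omega(\cdot/\delta)$. Convolutions act in the space variable. Put
\[
\pi_\ep=(1-\chi_\ep)p(\vre),\qquad G_\ep=(1-\chi_\ep)F_\ep=\pi_\ep-\nu(1-\chi_\ep)\Div\vue .
\]

\subsection{The second test function}

\begin{Proposition}[{\bf Flux estimate}]\label{flux}
Let $\psi\in C_c^\infty((0,T)\times\R^3)$, and let $b$ be admissible with $|b(z)|+z|b'(z)|\leq\Lambda$.
Then, for all $\ep,\delta\in(0,1]$,
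\begin{equation}\label{key}
\left|\intQ\psi\,G_\ep\big(b(\vre)-\omega_\delta*b(\vre)\big)\dx\dt\right|
\leq C(\psi,\Lambda)\,\delta^\theta .
\end{equation}
\end{Proposition}

\begin{proof}
The constants below depend on $\psi$ and $\Lambda$, but not on $\ep$ or $\delta$. The kernel
$\vk_\delta(y)=y\,\omega_\delta(y)$ satisfies
\[
\Curl\vk_\delta=0,\qquad\Div\vk_\delta=-\delta\,\partial_\delta\omega_\delta,\qquad
\|\nabla\vk_\delta\|_1\lesssim1,\qquad\|\vk_\delta\|_s\lesssim\delta^{3/s-2}.
\]
Thus $\vw=\vk_\delta*b(\vre)$ is irrotational, $|\vw|\lesssim\delta$ and $|\nabla\vw|\lesssim1$. Let $g_\ep$
be the right-hand side of \eqref{ren}, so that $\|g_\ep\|_2\lesssim U_\ep$. Convolving \eqref{ren} with
$\vk_\delta$, we see that $\partial_t\vw\in L^2(0,T;L^\infty)$, so $\psi\vw$ is regular, and that
\[
\De\vw(x)=\intR\big(\vue(x)-\vue(x-y)\big)\cdot\nabla\vk_\delta(y)\;b(\vre(x-y))\dy+\vk_\delta*g_\ep(x).
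\]
Apply Minkowski's inequality and \eqref{b2} to the first term. Apply Young's inequality with
$\frac1s=\frac12+\frac1r$, that is $\frac3s-2=\theta$, to the second. This gives
$\|\De\vw\|_r\lesssim\delta^\theta U_\ep$, and then $\|\De(\psi\vw)\|_r\lesssim\delta^\theta U_\ep$.
By \eqref{E} and \eqref{b2},
\[
\intQ\big|\vme\cdot E_\ep(\De(\psi\vw))\big|\dx\dt\lesssim\delta^\theta .
\]
In $M_\ep[\psi\vw]$ the initial term vanishes, and the terms containing $\nabla\psi\cdot\vw$ and
$\nabla\psi\times\vw$ are $O(\delta)$. Moreover, Proposition \ref{bal} gives
$|M_\ep[\psi\vw]|\lesssim\ep^\theta\min\{1,\delta/\ep\}\leq\delta^\theta$. The one remaining term is
$\psi G_\ep\Div\vw$, so
\[
\left|\frac{\rm d}{{\rm d}\delta}\intQ\psi\,G_\ep\;\omega_\delta*b(\vre)\dx\dt\right|
\lesssim\delta^{\theta-1}.
\]
Integrate from $0$ to $\delta$. Since $\psi G_\ep\in L^1$ and $\omega_\kappa*b(\vre)\to b(\vre)$
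boundedly a.e.\ as $\kappa\to0$, we obtain \eqref{key}.
\end{proof}

\subsection{Equi-integrability}

Take $b(z)=H(z/k)$, where $H$ is smooth, $0\leq H\leq1$, $H=0$ on $[0,\frac12]$ and $H=1$ on
$[1,\infty)$. Then $\Lambda$ does not depend on $k$. The mass bound gives
$\|b(\vre)\|_1\lesssim k^{-1}$, whence $\|b(\vre)\|_2\lesssim k^{-1/2}$ and
$\|\omega_\delta*b(\vre)\|_\infty\lesssim\delta^{-3}k^{-1}$. For $\psi\geq0$, \eqref{key} yields
\[
\iint_{\{\vre\geq k\}}\psi\,\pi_\ep\dx\dt\leq C(\psi)\big(\delta^\theta+\delta^{-3}k^{-1}+k^{-1/2}\big).
\]
With $\delta=k^{-1/4}$ the right-hand side tends to zero as $k\to\infty$. Short time intervals near $0$
and $T$ contribute little, because $\|\pi_\ep(t)\|_1\lesssim1$. Hence, for every ball $B$, the integral of
$\pi_\ep$ over $\{\vre\geq k\}\cap((0,T)\times B)$ tends to zero uniformly in $\ep$. Truncating $p$ at
the level $p(k)$, and using that $\chi_\ep\to0$ in $L^1$, we conclude that $\Ov p$ is integrable and
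\begin{equation}\label{plim}
\pi_\ep\to\Ov p,\qquad\pi_\ep b(\vre)\to\Ov{pb}\qquad\mbox{weakly in }L^1((0,T)\times B)
\end{equation}
for all admissible $b$.

\subsection{The effective viscous flux identity}

Fix an admissible $b$ and $\delta>0$. By \eqref{ren}, the functions $\omega_\delta*b(\vre)$ are
equicontinuous in $(t,x)$, so they converge locally uniformly to $\omega_\delta*\Ov b$. Letting $\ep\to0$
in \eqref{key} and using \eqref{plim}, we find
\[
\left|\intQ\psi\Big[\Ov{pb}-\nu\,\Ov{db}-(\Ov p-\nu\,\Ov d)\;\omega_\delta*\Ov b\Big]\dx\dt\right|
\lesssim\delta^\theta .
\]
Now let $\delta\to0$. As $\Ov b$ is bounded, dominated convergence gives
\begin{equation}\label{evf}
\Cov(p,b)=\nu\Cov(d,b)\quad\mbox{a.e.\ in }(0,T)\times\R^3 .
\end{equation}

\section{Passage to the limit}\label{c}

\subsection{Strong convergence of the density}

This step uses only \eqref{limren} and \eqref{evf}; the body plays no role in it. For $k\in\mathbb N$ let
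$T_k(z)=\int_0^z\tau_k$, where $\tau_k\in C_c(0,k+1)$, $0\leq\tau_k\leq1$ and $\tau_k=1$ on
$[\frac1k,k]$. Each $T_k$ is admissible, non-decreasing and $1$-Lipschitz, and $z\geq T_k(z)\to z$.
In particular $\Ov{T_k}\to\vr$ a.e.

\subsubsection{The variance is integrable}

Let $\mathbb E$ denote integration with respect to $\mathcal V_{t,x}\otimes\mathcal V_{t,x}$, with density
variables $z,\tilde z$, and put $X_k=|T_k(z)-T_k(\tilde z)|$. Since
$|z^\gamma-\tilde z^\gamma|\geq|z-\tilde z|^\gamma\geq X_k^\gamma$, identity \eqref{evf} gives
\begin{equation}\label{cov}
a\,\mathbb EX_k^{\gamma+1}\leq\mathbb E\big[(p(z)-p(\tilde z))(T_k(z)-T_k(\tilde z))\big]
=2\Cov(p,T_k)=2\nu\Cov(d,T_k).
\end{equation}
Therefore
\[
2\Var T_k=\mathbb EX_k^2\leq\mathbb EX_k+\mathbb EX_k^{\gamma+1}
\leq2\vr+\frac{2\nu}a\big(\Ov{d^2}\,\Var T_k\big)^{1/2},
\]
so $\Var T_k\leq C(\vr+\Ov{d^2})$ with $C$ independent of $k$. By Fatou's lemma, and because $T_k$ is
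$1$-Lipschitz,
\begin{equation}\label{V}
V:=\Var z\in L^1((0,T)\times\R^3),\qquad\Var T_k\leq V,\qquad|T_k(\vr)-\Ov{T_k}|\leq V^{1/2}.
\end{equation}

\subsubsection{The limit is renormalized}

We recall the lemma of DiPerna and Lions \cite[Section II.1]{DL}. \emph{Let $f$ and $f_0$ be bounded,
$\vu\in L^2(0,T;W^{1,2}_{\rm loc})$, $g\in L^1(0,T;L^1_{\rm loc})$, and let
$\partial_tf+\Div(f\vu)=g$ with initial value $f_0$. Then, for $b\in C^1$,}
\[
\partial_tb(f)+\Div(b(f)\vu)=\big(b(f)-fb'(f)\big)\Div\vu+b'(f)g
\quad\mbox{\emph{with initial value} }b(f_0).
\]
(The initial value is covered by setting $f=f_0$, $\vu=0$, $g=0$ for $t<0$.)

By \eqref{limren}, the lemma applies to $f=\Ov{T_k}$ and $g=\Ov{S_kd}$, where $S_k=T_k-zT_k'$. Let $b$
be admissible, with $b'=0$ on $[K,\infty)$. We have $S_k\to0$ pointwise and
$|S_k|\leq\min\{z,T_k+2\}$. Since $\Ov{z^2}=\vr^2+V$ is finite a.e., $\Ov{S_k^2}\to0$ a.e. On the
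set where $b'(\Ov{T_k})\neq0$ we also have $\Ov{S_k^2}\leq(K+2)^2+V$, by \eqref{V}. Thus
\[
\big|b'(\Ov{T_k})\,\Ov{S_kd}\big|\leq|b'(\Ov{T_k})|\,\big(\Ov{S_k^2}\;\Ov{d^2}\big)^{1/2}\to0
\quad\mbox{in }L^1_{\rm loc}([0,T]\times\R^3)
\]
by dominated convergence. Letting $k\to\infty$, we conclude that $(\vr,\vu)$ satisfies \eqref{ren} with
initial value $b(\vr_0)$.

\subsubsection{The variance vanishes}

The function $b_k(z)=-z\int_z^\infty T_k(s)s^{-2}\,{\rm d}s$ is admissible and convex, with
$zb_k'-b_k=T_k$ and $|b_k(z)|\leq C_kz$. Subtracting the equation for $b_k(\vr)$ from the one for
$\Ov{b_k}$, we see that $Z=\Ov{b_k}-b_k(\vr)\geq0$ solves
\[
\partial_tZ+\Div(Z\vu)=\big(T_k(\vr)-\Ov{T_k}\big)\Div\vu-\Cov(d,T_k)
\]
with initial value zero. The functions $Z$, $Z\vu$ and both terms on the right are integrable over
$(0,T)\times\R^3$, by \eqref{V} and $Z\leq C_k\vr$. Test with $\psi(t)\chi(x/R)$, where
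$\psi\in C^1_c[0,T)$ is non-increasing, and let $R\to\infty$. As $\psi'Z\leq0$,
\[
\intQ\psi\Cov(d,T_k)\dx\dt\leq\intQ\psi\,\big(T_k(\vr)-\Ov{T_k}\big)\Div\vu\dx\dt .
\]
By \eqref{V} and dominated convergence, the right-hand side tends to zero as $k\to\infty$. Hence
\eqref{cov} and Fatou's lemma give $\mathbb E|z-\tilde z|^{\gamma+1}=0$ a.e. So $\vre\to\vr$ locally in
measure, and by \eqref{body}, \eqref{b1},
\begin{equation}\label{strong}
\vrf\to\vr\quad\mbox{in }L^1_{\rm loc}([0,T]\times\R^3),\qquad\Ov p=p(\vr).
\end{equation}

\subsection{The momentum equation}

Let $\phi\in C_c^\infty(\R^3;\R^3)$ and $\psi\in C_c^\infty(0,T)$. Since
$E_\ep(\De(\psi\phi))=\psi'E_\ep\phi+\psi E_\ep(\vue\cdot\nabla\phi)$, Proposition \ref{bal} together
with \eqref{b1}, \eqref{b2} and \eqref{E} gives
\[
\left|\int_0^T\psi'\intR\vme\cdot E_\ep\phi\dx\dt\right|\leq C(\phi)\sup|\psi| .
\]
So $t\mapsto\intR\vme\cdot E_\ep\phi\dx$ is bounded in $BV(0,T)$. It differs from
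$\intR\vme\cdot\phi\dx$ by $O(\ep)$, and the latter is therefore precompact in $L^1(0,T)$. As
$\frac{2\Gamma}{\Gamma+1}>\frac65$, Lemma \ref{prod} yields
\begin{equation}\label{conv}
\vme\otimes\vue\to\vr\vu\otimes\vu\quad\mbox{against functions in }C_c^\infty([0,T]\times\R^3).
\end{equation}

Now let $\vv\in C_c^\infty([0,T)\times\R^3;\R^3)$. By Proposition \ref{bal}, $M_\ep[\vv]\to0$. By
\eqref{E} and H\"older's inequality,
\[
\|E_\ep(\De\vv)-\De\vv\|_r\lesssim\ep^\theta\|\De\vv\|_6\lesssim\ep^\theta U_\ep,\qquad
\|\chi_\ep\nabla\vue\|_1\lesssim\ep^{3/2}U_\ep,\qquad|E_\ep\vv-\vv|\lesssim\ep .
\]
Using also \eqref{visc}, we arrive at
\[
\intQ\big[\vme\cdot\partial_t\vv+\vme\otimes\vue:\nabla\vv+\pi_\ep\Div\vv
-\mathbb S(\nabla\vue):\nabla\vv\big]\dx\dt+\intR\vq_{0,\ep}\cdot\vv(0)\dx\to0 .
\]
By \eqref{plim}, \eqref{strong} and \eqref{conv}, the limit is the momentum equation for $(\vr,\vu)$
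with initial momentum $\vq_0$. It extends to test functions of class $C^1_c$ by density.

\subsection{Mass and energy}

Test the first equation in \eqref{limren} with $\psi(t)\chi(x/R)$ and let $R\to\infty$. Since
$\vr\vu\in L^1$, we get $\intR\vr(\tau)\dx=\intR\vr_0\dx$, for every $\tau$ by the weak continuity
of $\vr$ and the boundedness of $\vr\vu$ in $L^\infty(0,T;L^1)$. By \eqref{body} and \eqref{h0}, this is also the
limit of $\intR\vrf(\tau)\dx$, so the linear part of $P$ in \eqref{en} converges. Multiply \eqref{en} by a
non-negative function in $C_c^\infty(0,T)$ and integrate in $\tau$. The kinetic energy is lower
semicontinuous by \eqref{conv}, and the integral of $\vrf^\gamma$ and the dissipation are lower
semicontinuous by convexity. Together with \eqref{h0}, this gives the energy inequality for $(\vr,\vu)$
for a.a.\ $\tau$. Theorem \ref{main} is proved. \qed

\end{document}
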